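\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sy}[1]{\mathrm{Sym}({#1})}
\newcommand{\ST}[1]{\mathrm{STSP}_{#1}}
\newcommand{\AT}[1]{\mathrm{ATSP}_{#1}}
\newcommand{\SE}[1]{\mathrm{SEP}_{#1}}

\title{The above-average tours, largest faces and symmetries\\
of the travelling salesman polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $n\geq 5$, $n\neq 6$, every edge weighting of $K_n$ has
at least $(n-2)!$ tours of at least average weight. This is best possible,
and it closes a factor of two that has remained for even $n$ since
Rublineckii's theorem of 1973. For $n=6$ the minimum is $18$. For large
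$n$ the only extremal sets consist of the tours through one edge.
We also find, for all $n\geq5$, the proper faces with the most vertices of
the symmetric and asymmetric travelling salesman polytopes. It follows
that their combinatorial automorphism groups are $\Sy{n}$ and
$\Sy{n}\times\Z_2$ respectively, except that the symmetric polytope on
five cities has the group $\Sy{6}\times\Z_2$.
\end{abstract}

\section{Introduction and Notation}
The {\it symmetric travelling salesman polytope} $\ST{n}$ is the convex
hull of the incidence vectors of the $(n-1)!/2$ Hamilton cycles, or
{\it tours}, of the complete graph $K_n=(V,E)$. Throughout, $n\geq5$. We
identify a tour with its edge set and with its incidence vector in $\R^E$.
The {\it asymmetric} polytope $\AT{n}$ is defined in the same way from the
$(n-1)!$ directed tours, and has a coordinate $x_{ij}$ for each arc
$(i,j)$. The standard relaxation of $\ST{n}$ is the {\it subtour
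elimination polytope} $\SE{n}$, which consists of the points of $[0,1]^E$
satisfying
\begin{align}
\sum_{j\neq i}x_{ij}&=2 &&(i\in V),\label{eq:deg}\\
\sum_{i\in S,\ j\notin S}x_{ij}&\geq 2 &&(\emptyset\neq S\subsetneq V).
\label{eq:sub}
\end{align}
Its $0/1$ points are exactly the tours.

A {\it weighting} is a vector $w\in\R^E$, and $w(F)=\sum_{e\in F}w_e$ for
$F\subseteq E$. Let $A_e$ be the set of tours through the edge $e$. For
distinct edges $e$ and $f$ we have
\begin{equation}\label{eq:count}
|A_e|=(n-2)!,\qquad
|A_e\cap A_f|=\begin{cases}(n-3)!&\text{if $e$ and $f$ meet,}\\
2(n-3)!&\text{otherwise.}\end{cases}
\end{equation}
So the average weight of a tour is $2w(E)/(n-1)$. We call a tour
{\it heavy} if its weight is at least this average. Geometrically, the
heavy tours are the vertices of $\ST{n}$ in a closed half-space whose
boundary passes through the barycentre.

The number of heavy tours is a basic quantity in the {\it domination
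analysis} of heuristics, since a tour of at most average weight is no
worse than any heavy tour. We refer to {\sc Gutin}, {\sc Yeo} and
{\sc Zverovitch}~\cite{GYZ} for this subject, and to {\sc Gr\"otschel} and
{\sc Padberg}~\cite{GP} for the polytopes.

\section{Main Results}
Rublineckii~\cite{Ru} proved in 1973 that there are always at least
$(n-2)!$ heavy tours when $n$ is odd, and at least $(n-2)!/2$ when $n$ is
even; see~\cite{GYZ}. The bound for odd $n$ is sharp. It rests on a
partition of $E$ into tours, which does not exist for even $n$. For
directed tours the bound $(n-2)!$ was obtained by Sarvanov~\cite{Sa} for
odd $n$ and by Gutin and Yeo~\cite{GY} for even $n\geq8$. Since a tour has
two orientations, this again gives only $(n-2)!/2$ in the symmetric case.
The same figure appears in the analysis of local search by Punnen, Margot
and Kabadi~\cite{PMK}, and we know of no later improvement. We determine
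the minimum for every $n\geq5$.

\begin{theorem}\label{th:heavy}
\mbox{}
\begin{itemize}
\item[$(i)$] The least number of heavy tours over all weightings of $K_n$
is $(n-2)!$ for $n\neq6$, and $18$ for $n=6$.
\item[$(ii)$] If $n$ is sufficiently large and there are exactly $(n-2)!$
heavy tours, then they form a set $A_e$.
\end{itemize}
\end{theorem}

\noindent
For even $n\geq8$ this doubles the guarantee that follows from being no
worse than the average, for instance for the 2-opt
heuristic~\cite{PMK}. (Specially designed algorithms have larger
guarantees, see~\cite{KO}.) Part $(ii)$ is our only statement that
requires $n$ to be large; we do not classify the extremal sets for
small $n$.

The next theorem concerns the tours missed by a face. Here $n=6$ is no
exception, and we find all the extremal cases for every $n$.

\begin{theorem}\label{th:faces}
Every proper face of $\ST{n}$ or of $\AT{n}$ misses at least $(n-2)!$
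vertices. Equality holds exactly for the faces $x_e=0$ of $\ST{n}$, the
faces $x_{ij}=0$ of $\AT{n}$, and the faces $x_e=1$ of $\ST{5}$.
\end{theorem}

\noindent
A {\it combinatorial automorphism} of a polytope $P$ is a permutation of
its vertices that takes vertex sets of faces to vertex sets of faces.
These permutations form a group $\Aut(P)$. It has been computed for the
linear ordering polytope~\cite{Fi} and for the Birkhoff
polytope~\cite{BL}. We have not found the corresponding result for the
travelling salesman polytopes in the literature.

\begin{theorem}\label{th:aut}
We have $\Aut(\ST{n})\simeq\Sy{n}$ for $n\geq6$, and
$\Aut(\ST{5})\simeq\Sy{6}\times\Z_2$. For $n\geq5$ we have
$\Aut(\AT{n})\simeq\Sy{n}\times\Z_2$, where the second factor reverses all
the tours.
\end{theorem}

\begin{corollary}\label{cor:relax}
Let $n\geq6$, and let $C$ be a $\Sy{n}$-invariant compact convex set with
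$\ST{n}\subseteq C\subseteq\SE{n}$. Then every affine bijection of $C$
onto itself comes from a permutation of the cities.
\end{corollary}

\section{Proofs}
We first prove Theorem~\ref{th:heavy} by averaging over short lists of
tours, as in~\cite{Ru,Sa,GY}. For even $n$ we replace the missing
partition of $E$ by an overlapping family of tours indexed by the edges of
a small regular graph. Pokrovskiy~\cite{Po} used regular hypergraphs in
this way for the Manickam--Mikl\'os--Singhi conjecture on nonnegative
sums. We then prove Theorem~\ref{th:faces}. Finally, we obtain
Theorem~\ref{th:aut} from the action of the group on the largest faces,
which carry an invariant graph. Deza, Goldengorin and
Pasechnik~\cite{DGP} used this last technique for the isometries of the
cut cone.

\subsection{Lists of tours}\label{lists}
For odd $n$, Walecki's classical construction partitions $E$ into
$(n-1)/2$ tours, see~\cite{Al}. For even $n$, put $m=n-1$ and
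$V=\Z_m\cup\{\infty\}$. Let $M_i$ consist of the edge $\{\infty,i\}$ and
the edges $\{x,2i-x\}$ with $x\in\Z_m\setminus\{i\}$. The perfect
matchings $M_0,\dots,M_{m-1}$ partition $E$. The following is well known.

\begin{lemma}\label{lem:match}
If $i-j$ is prime to $m$, then $M_i\cup M_j$ is a tour. In particular this
holds when $|i-j|\in\{1,2,4,8\}$.
\end{lemma}
\begin{proof}
The product of the reflections $x\mapsto2i-x$ and $x\mapsto2j-x$ is the
translation by $2(i-j)$, which is transitive on $\Z_m$ as $m$ is odd.
Hence the $2$-regular graph $M_i\cup M_j$ is connected.
\end{proof}

Let $C_9^2$ be the $4$-regular graph obtained from a $9$-cycle by joining
the vertices at distance two. Lemmas of the next type are studied
systematically in~\cite{KKMM}; we give a direct proof of the three cases
that we need.

\begin{lemma}\label{lem:pairs}
Let $H$ be $K_5$, $K_7$ or $C_9^2$, and let its vertices carry real
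numbers $z_i$ with nonnegative sum. Then the number $k$ of edges $ij$ with
$z_i+z_j\geq0$ is at least $3$, $6$ or $4$ respectively.
\end{lemma}
\begin{proof}
Subtracting the mean, we may assume that $\sum z_i=0$. For $\theta\geq0$
put $I_\theta=\{i:z_i\geq\theta\}$ and $S_\theta=\{i:z_i<-\theta\}$. We
claim that $|I_\theta|>|S_\theta|$ for some $\theta$. Otherwise the
identity
\[
\int_0^\infty\bigl(|I_\theta|-|S_\theta|\bigr)\,d\theta=\sum z_i=0
\]
forces $|I_\theta|=|S_\theta|$ almost everywhere, so that
$\min z_i\geq-\max z_i$. Then $\theta=\max z_i$ gives
$S_\theta=\emptyset\neq I_\theta$, a contradiction.

Fix such a $\theta$. Write $I$ and $S$ for the two disjoint sets, $U$ for
the remaining vertices, and $e(\cdot)$, $e(\cdot,\cdot)$ for the numbers of
edges inside a set and between two sets. We have $k\geq e(I)+e(I,U)$. If
$r$ is the degree of $H$, then
\[
r\leq r(|I|-|S|)=2e(I)+e(I,U)-2e(S)-e(S,U),
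\]
and therefore
\begin{equation}\label{eq:tutte}
2k\geq 2e(I)+2e(I,U)\geq r+2e(S)+e(I\cup S,U).
\end{equation}
Suppose that $U\neq\emptyset$. The smaller of $U$ and $I\cup S$ has $p$
vertices, where $1\leq p\leq4\leq r$, so at least $p(r+1-p)\geq r$ edges
leave it. Then $k\geq r$ by~\eqref{eq:tutte}.

Suppose that $U=\emptyset$, so that $I$ contains more than half of the
vertices. This gives $e(I)\geq3$ in $K_5$ and $e(I)\geq6$ in $K_7$. In
$C_9^2$, each of the nine triangles on three consecutive vertices has an
edge inside $I$ or inside $S$, and an edge lies in at most two of these
triangles. Hence $e(I)+e(S)\geq5$. By~\eqref{eq:tutte} also
$e(I)-e(S)\geq2$, so $k\geq e(I)\geq4$.
\end{proof}

For even $n\geq10$, let $\Gamma=M_0\cup\dots\cup M_8$, and arrange the
nine indices in the cyclic order
\[
(0,\ 4,\ 8,\ 6,\ 7,\ 5,\ 3,\ 1,\ 2).
\]
Two indices that are one or two steps apart in this order differ by $1$,
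$2$, $4$ or $8$. By Lemma~\ref{lem:match}, the edges $ij$ of the resulting
graph $C_9^2$ give $18$ tours $M_i\cup M_j$, which we call the {\it marked
tours} of $\Gamma$. A {\it test list} is a list of tours of the following
form.
\begin{itemize}
\item For odd $n$: four copies of each tour in a partition of $E$ into
tours.
\item For even $n\geq10$: the images under some $\pi\in\Sy{n}$ of the $18$
marked tours, and four copies of each tour in a partition of
$E\setminus\pi\Gamma$ into tours.
\end{itemize}
Test lists exist; for even $n$ use $M_9\cup M_{10},\dots,
M_{m-2}\cup M_{m-1}$. Each has $2(n-1)$ entries, and $\Sy{n}$ maps test
lists to test lists.

\begin{lemma}\label{lem:test}
For every weighting, each test list has at least four heavy entries.
\end{lemma}
\begin{proof}
Adding a constant to all the weights, we may assume that $w(E)=0$. Then a
tour is heavy if and only if its weight is nonnegative. Some part of the
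partition of $E$ that underlies the list has nonnegative weight. If this
part is a tour, it gives four heavy entries. If it is $\pi\Gamma$, apply
Lemma~\ref{lem:pairs} to $C_9^2$ with $z_i=w(\pi M_i)$.
\end{proof}

\subsection{The heavy tours}
\subsubsection{The minimum}
Let $\alpha$ be the proportion of heavy tours. As $\Sy{n}$ is transitive
on the tours, a uniformly random image of a list of $\ell$ tours has
$\alpha\ell$ heavy entries on average.

For $n\neq6,8$, Lemma~\ref{lem:test} gives $2(n-1)\alpha\geq4$. For $n=6$
and $n=8$ the number $m$ is prime, so all the unions $M_i\cup M_j$ with
$i\neq j$ are tours. Assume again that $w(E)=0$, and apply
Lemma~\ref{lem:pairs} to $K_m$ with $z_i=w(\pi M_i)$ for each
$\pi\in\Sy{n}$. We get $\alpha\geq3/10$ for $n=6$ and
$\alpha\geq6/21=2/7$ for $n=8$. Thus there are at least $18$ heavy tours
for $n=6$, and at least $\frac2{n-1}\cdot\frac{(n-1)!}2=(n-2)!$ otherwise.

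If $w$ is the indicator vector of an edge $e$, the heavy tours form $A_e$.
If $n=6$ and $w$ is the indicator vector of a triangle, the average is
$6/5$. The heavy tours are then those using two edges of the triangle, and
by~\eqref{eq:count} there are $3\cdot3!=18$ of them. This proves
Theorem~\ref{th:heavy}$(i)$.

\subsubsection{The extremal sets}
We use three published results.
\begin{itemize}
\item[(a)] For sufficiently large $n$, every regular graph on $n$ vertices
whose degree is even and at least $n/2$ can be partitioned into Hamilton
cycles~\cite{CKLOT}.
\item[(b)] Two graphs on $n$ vertices whose maximum degrees satisfy
$2\Delta_1\Delta_2<n$ have edge-disjoint copies in $K_n$~\cite{SS}.
\item[(c)] In a graph on $p$ vertices with minimum degree at least
$(p+1)/2$, any two vertices are the ends of a Hamilton path~\cite{Ore}.
\end{itemize}
Let $n$ be large, let the set $A$ of heavy tours have size $(n-2)!$, and
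let $\chi$ be its indicator function. The averaging argument is now tight,
so every test list has exactly four entries in $A$.

\begin{lemma}\label{lem:two}
For edge-disjoint tours $T_1$ and $T_2$, the number $\chi(T_1)+\chi(T_2)$
is at most $1$, and it depends only on the graph $T_1\cup T_2$.
\end{lemma}
\begin{proof}
Remove $T_1\cup T_2$ from $K_n$. If $n$ is even, also remove a copy of
$\Gamma$ disjoint from it, using~(b). What remains is regular of even
degree $n-5$ or $n-14$, so by~(a) it can be partitioned into tours. This
gives a list $L$, chosen using $T_1\cup T_2$ only, which becomes a test
list when four copies each of $T_1$ and $T_2$ are added. Hence
$4\chi(T_1)+4\chi(T_2)$ is $4$ minus the number of heavy entries of $L$.
\end{proof}

For distinct cities $a,b,c,d$, let $C(a,b,c,d)$ be the set of tours that
can be written as $(a,b,\dots,c,d,\dots)$. Such a tour $T$ contains
neither $ac$ nor $bd$. Its {\it switch} $T^*=T-ab-cd+ac+bd$ is a tour in
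$C(a,c,b,d)$.

If $F$ is a graph of maximum degree at most $4$ that contains neither $ab$
nor $cd$, then some tour of $C(a,b,c,d)$ is edge-disjoint from $F$.
Indeed, split $V$ into two nearly equal parts containing $\{b,c\}$ and
$\{d,a\}$, and apply~(c) to the complement of $F$ on each part.

\begin{lemma}\label{lem:block}
If $T\in C(a,b,c,d)$ is heavy and $T^*$ is not, then every heavy tour
contains $ab$ or $cd$.
\end{lemma}
\begin{proof}
Let $T_1\in C(a,b,c,d)$. Choose $T_2\in C(a,c,b,d)$ edge-disjoint from
$T\cup T_1$, and let $T_2^*=T_2-ac-bd+ab+cd$. The tours $T_1^*$ and
$T_2^*$ are edge-disjoint with union $T_1\cup T_2$, and the same holds
with $T$ in place of $T_1$. Lemma~\ref{lem:two} gives
\[
\chi(T_1)-\chi(T_1^*)=\chi(T_2^*)-\chi(T_2)=\chi(T)-\chi(T^*)=1.
\]
So $C(a,b,c,d)\subseteq A$. A tour containing neither $ab$ nor $cd$ is
edge-disjoint from some tour of $C(a,b,c,d)$, and by Lemma~\ref{lem:two}
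it is not heavy.
\end{proof}

Transposing two consecutive cities of a tour is a switch. Hence any two
tours are linked by switches, and any two tours of $A_e$ are linked by
switches that keep $e$. By the first fact, Lemma~\ref{lem:block} applies
to some switch. Let $e$ and $f$ be the edges that it removes. Then
$A\subseteq A_e\cup A_f$, and $A$ meets both $A_e$ and $A_f$.

Suppose that $A$ contains neither $A_e$ nor $A_f$. By the second fact and
Lemma~\ref{lem:block}, there is a pair of edges not including $e$ that
meets every heavy tour, and another such pair not including $f$. Every
heavy tour then contains two of at most six specified edges.
By~\eqref{eq:count}, $|A|\leq15\cdot2(n-3)!<(n-2)!$, a contradiction. So
$A$ contains, and hence equals, $A_e$ or $A_f$. This proves
Theorem~\ref{th:heavy}$(ii)$.

\subsection{The largest faces}
\subsubsection{The faces of $\ST{n}$}\label{symfaces}
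A proper face is the zero set of an affine function $g$ that is
nonnegative and not identically zero on the tours. Let $\bar g$ denote the
mean of $g$ over the tours.

\begin{lemma}\label{lem:max}
Every tour $T$ satisfies $g(T)\leq\frac{n-1}2\,\bar g$.
\end{lemma}
\begin{proof}
There is a list of $n-1$ tours that covers each edge twice and contains
some tour twice. For odd $n$, double Walecki's partition. For even $n$,
take $M_0\cup M_1$, $M_1\cup M_2$, $M_0\cup M_2$ once each, and
$M_3\cup M_4,\dots,M_{m-2}\cup M_{m-1}$ twice each. By symmetry we may
assume that $T$ is a repeated tour. The list has the same barycentre as
the set of all tours, so the values of $g$ on it add up to $(n-1)\bar g$.
They are nonnegative, and two of them equal $g(T)$.
\end{proof}

The proportion of tours with $g>0$ is at least $\bar g/\max g$, which is
at least $2/(n-1)$. This is the bound of Theorem~\ref{th:faces}. If
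equality holds, then after scaling
\begin{equation}\label{eq:bool}
g(T)\in\{0,1\}\ \text{ for all tours $T$},\qquad \bar g=\frac2{n-1}.
\end{equation}
It remains to solve~\eqref{eq:bool}. Instances with two tour values are
studied in~\cite{KP}. Since we also know the mean, a short direct argument
is available.

A {\it potential} is a weighting of the form $w_{ij}=p_i+p_j$; it is
constant on the tours. Call a $4$-subset of $V$ {\it active} for $w$ if
its three perfect matchings do not all have the same weight. Adding a
potential does not change the active sets.

\begin{lemma}\label{lem:active}
If $w$ has exactly $\binom{n-2}2$ active sets, then $w$ is a potential
plus a multiple of the indicator vector of one edge.
\end{lemma}
\begin{proof}
First, if a set $X\supseteq\{1,2,3\}$ has no active subset, then $w$ is a
potential on $X$. To see this, subtract a potential so that $w_{23}=0$ and
$w_{1x}=0$ for all $x\in X\setminus\{1\}$. The sets $\{1,2,3,x\}$ give
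$w_{2x}=0$, and then the sets $\{1,2,x,y\}$ give $w_{xy}=0$.

Second, a $5$-set with an active subset has at least three. Indeed, suppose
that the subsets of $\{1,\dots,5\}$ omitting $1$, $2$ or $3$ are inactive.
Subtract a potential so that $w$ vanishes on $\{2,3,4,5\}$ and $w_{14}=0$.
The other two inactive sets give $w_{12}=w_{13}=w_{15}=0$, so no subset is
active.

Now fix an active set $Q$. For each $x\notin Q$ there are at least two
active sets of the form $Q-a+x$ with $a\in Q$. Take one of them, and let
$y\notin Q+x$. The $5$-set $Q-a+x+y$ has at least two active subsets
containing $y$, and only $Q-a+y$ can be such a subset without containing
$x$. So some active set has $\{x,y\}$ as its part outside $Q$. We have
found at least
\[
1+2(n-4)+\binom{n-4}2=\binom{n-2}2
\]
active sets. Hence each of these counts is exact, and there are no other
active sets.

In particular, if $Q-a+x$ is active then so is $Q-a+y$. Thus there are
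fixed $a,b\in Q$ such that the two active sets belonging to any $x$ are
$Q-a+x$ and $Q-b+x$. The unique active set belonging to $\{x,y\}$ lies in
both $Q-a+x+y$ and $Q-b+x+y$. Therefore every active set contains
$\{c,d\}=Q\setminus\{a,b\}$.

Fix $x\notin\{c,d\}$. By the first step we can subtract a potential so that
$w$ vanishes on $V-c$ and $w_{cx}=0$. For $y\notin\{c,d,x\}$ choose
$z\notin\{c,d,x,y\}$. The inactive set $\{c,x,y,z\}$ gives $w_{cy}=0$.
Only $w_{cd}$ can be nonzero.
\end{proof}

Let $Z$ be the orthogonal complement of the potentials in $\R^E$. It is the
direction space of the equations~\eqref{eq:deg}. The action of $\Sy{n}$ on
$E$ has rank $3$, and the potentials account for two constituents of
$\R^E$, so $Z$ is irreducible. Hence the invariant quadratic forms on $Z$
are all proportional.

We apply this to two nonzero invariant forms on $\R^E$, both unchanged by
adding a potential. One is the variance of $w(T)$ over the tours. The other
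is
\[
q(w)=\sum\bigl(w(M)-w(M')\bigr)^2,
\]
summed over all $4$-sets and all unordered pairs $M,M'$ of their perfect
matchings. Let $g(T)=w(T)+\mathrm{const}$ satisfy~\eqref{eq:bool}. Then
$g$ has the same variance as a coordinate $x_e$. So $q(w)$ equals the value
of $q$ on the indicator vector of $e$, which is $2\binom{n-2}2$.

Each difference $w(M)-w(M')$ is the change of $g$ under a switch, and so
lies in $\{0,\pm1\}$. An active set therefore contributes exactly $2$ to
$q(w)$, and there are $\binom{n-2}2$ active sets. By
Lemma~\ref{lem:active}, $g$ equals $x_e$ or $1-x_e$ on the tours, for some
edge $e$. The second function has mean $2/(n-1)$ exactly when $n=5$.
Together with~\eqref{eq:count}, this proves Theorem~\ref{th:faces} for
$\ST{n}$.

\subsubsection{The faces of $\AT{n}$}
Let $f$ be an affine function that is nonnegative and not identically zero
on the directed tours, with mean $\bar f$. Writing $T^{-1}$ for the reverse
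of $T$, put
\[
g(T)=f(T)+f(T^{-1}),\qquad h(T)=f(T)-f(T^{-1}).
\]
Then $g$ is an affine function of the undirected tour, with mean
$2\bar f$. By Lemma~\ref{lem:max}, $\max f\leq\max g\leq(n-1)\bar f$. So
$f$ is positive on at least $(n-2)!$ directed tours, and $f=x_{ij}$ attains
this bound.

Suppose that equality holds. After scaling, $f$ takes the values $0$ and
$1$, and $\bar f=1/(n-1)$. Then $g\leq1$, so $g$
satisfies~\eqref{eq:bool} and $|h|=g$. By Section~\ref{symfaces} there is
an edge $e=ab$ such that $g=x_e$, or else $n=5$ and $g=1-x_e$.

Write $h(T)=\sum_{(i,j)\in T}y_{ij}$ with $y_{ji}=-y_{ij}$. Adding
$p_i-p_j$ to each $y_{ij}$ does not change $h$, so we may assume that
$y_{ai}=0$ for all $i\neq a$. Put $W=V\setminus\{a,b\}$ and
$\beta_i=y_{ib}$ for $i\in W$.

Let $g=x_e$, so that $h$ vanishes on the tours avoiding $e$. Take distinct
$i,j,k\in W$ and a directed path $P$ from $j$ to $k$ with vertex set
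$W-i$. The tours $(a,i,b,P)$ and $(a,i,b,P^{-1})$ give
\[
\beta_i-\beta_j+y(P)=0,\qquad\beta_i-\beta_k-y(P)=0.
\]
Hence $2\beta_i=\beta_j+\beta_k$ for all such triples. It follows that the
$\beta_i$ have a common value $\beta$, and that $y(P)=0$ for every such
path. For $n=5$ this says that $y$ vanishes on $W$. For $n\geq6$, delete in
turn each arc of a directed cycle with vertex set $W-i$. We see that all
its arcs have the same value, and that this value is $0$. So again $y$
vanishes on $W$. Thus $h=\beta(x_{ba}-x_{ab})$ with $|\beta|=1$, and
$f=(g+h)/2$ is $x_{ab}$ or $x_{ba}$.

Let $n=5$ and $g=1-x_e$. Now $h$ vanishes on the tours $(a,b,i,j,k)$, so
$\beta_i=y_{ij}+y_{jk}$ for every ordering $i,j,k$ of $W$. Interchanging
$i$ and $k$ gives $\beta_i+\beta_k=0$ for all pairs, so every $\beta_i$ is
zero. Then any two arcs of a directed triangle on $W$ have opposite values,
which forces $y=0$. This contradicts $|h|=g$, and
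Theorem~\ref{th:faces} is proved.

\subsection{The automorphism groups}
\subsubsection{$\Aut(\ST{n})$ for $n\geq6$}
By Theorem~\ref{th:faces}, an automorphism permutes the faces $x_e=0$, and
hence their complements $A_e$. It thus induces a permutation $\varphi$ of
$E$, and it sends each tour $T$ to $\varphi(T)$. By~\eqref{eq:count},
$\varphi$ preserves the relation of sharing a city. In other words, it is
an automorphism of the Johnson graph $J(n,2)$. The maximal cliques of this
graph are the triangles of $K_n$ and the $n$ stars, which have $n-1>3$
edges. So $\varphi$ permutes the stars. As each edge is the intersection of
two stars, $\varphi$ comes from a permutation of $V$. Conversely, $\Sy{n}$
acts faithfully on the sets $A_e$. Hence $\Aut(\ST{n})\simeq\Sy{n}$.

\subsubsection{$\Aut(\ST{5})$}
Represent a tour $T$ by the centred vector $2T-\mathbf1\in Z$, where
$\dim Z=5$. The complement of a tour is a tour, represented by the opposite
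vector. The stabilizer of a tour consists of even permutations, so the
alternating group has two orbits of six tours. Complementary tours lie in
different orbits, as multiplication by $2$ on $\Z_5$ is odd. So do tours
sharing exactly three edges, as they differ by a transposition of
consecutive cities. Two tours cannot share exactly four edges, nor, by
complementation, exactly one.

Distinct tours in one orbit therefore share two edges. Their vectors
$v_1,\dots,v_6$ have squared length $10$ and mutual scalar products $-2$,
so they form a regular simplex with $\sum v_i=0$. The polytope is the
convex hull of the $\pm v_i$, and $\Sy{6}\times\Z_2$ acts on it
faithfully.

Two tours that are not complementary lie in a face $x_e=1$. So the pairs
$\{v_i,-v_i\}$ are the only pairs of vertices in no proper face, and every
automorphism permutes them. After composing with an element of $\Sy{6}$,
we may assume that an automorphism negates the $v_i$ with $i$ in some set
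$J$ and fixes the others. Each of the $20$ largest faces has the vertex set
$\{\varepsilon_1v_1,\dots,\varepsilon_6v_6\}$ with $\varepsilon_i=\pm1$,
and $\sum\varepsilon_i=0$ because $\sum v_i=0$. As $\binom63=20$, all such
sign vectors occur. They must all satisfy
$\sum_{i\in J}\varepsilon_i=0$, so $J$ is empty or equal to
$\{1,\dots,6\}$. Hence $\Aut(\ST{5})\simeq\Sy{6}\times\Z_2$.

\subsubsection{$\Aut(\AT{n})$ for $n\geq5$}
By Theorem~\ref{th:faces}, an automorphism is again given by a permutation
$\varphi$ of the coordinates. Join two arcs if no directed tour contains
both; that is, if they have the same tail, have the same head, or are
opposite. This graph is invariant under $\varphi$. Opposite arcs have no
common neighbour, so every triangle consists of arcs with a common tail or
a common head. The cliques of size $n-1$ are therefore the sets $O_i$ of
arcs leaving $i$ and the sets $I_j$ of arcs entering $j$.

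The set $O_i$ meets $I_j$ if and only if $i\neq j$, so the intersection
graph of these cliques is connected and bipartite. Reversal interchanges
its two sides. Composing with reversal if necessary, we may assume that
$\varphi(O_i)=O_{\pi(i)}$ for some $\pi\in\Sy{n}$. Among the sets $I_j$,
only $I_i$ is disjoint from $O_i$, so $\varphi(I_i)=I_{\pi(i)}$ and
$\varphi$ comes from $\pi$. Reversal commutes with $\Sy{n}$ and does not
belong to it. This completes the proof of Theorem~\ref{th:aut}.

\subsubsection{The sets between $\ST{n}$ and $\SE{n}$}
Let $C$ be as in Corollary~\ref{cor:relax}. Since $Z$ is irreducible, the
affine hull of $C$ is given by~\eqref{eq:deg}. The affine bijections of $C$
form a compact group. This group fixes the centroid of $C$, which by
invariance is $b=\frac2{n-1}\mathbf1$, and it preserves some scalar product
on $Z$. As it contains $\Sy{n}$, that scalar product is a multiple of the
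standard one. For $x\in C$ we have
\[
\|x-b\|^2+\|b\|^2=\sum_e x_e^2\leq\sum_e x_e=n,
\]
with equality exactly at the $0/1$ points. So the tours are the points of
$C$ farthest from $b$, and the group preserves $\ST{n}$.
Corollary~\ref{cor:relax} now follows from Theorem~\ref{th:aut}.

{\small
\begin{thebibliography}{99}
\bibitem{Al} B.~Alspach. The wonderful Walecki construction.
{\em Bull. Inst. Combin. Appl.}, 52:7--20, 2008.

\bibitem{BL} B.~Baumeister and F.~Ladisch. A property of the Birkhoff
polytope. {\em Algebr. Comb.}, 1:275--281, 2018.

\bibitem{CKLOT} B.~Csaba, D.~K\"uhn, A.~Lo, D.~Osthus, and A.~Treglown.
Proof of the 1-factorization and Hamilton decomposition conjectures.
{\em Mem. Amer. Math. Soc.}, 244(1154), 2016.

\bibitem{DGP} A.~Deza, B.~Goldengorin, and D.~V. Pasechnik. The isometries
of the cut, metric and hypermetric cones. {\em J. Algebraic Combin.},
23:197--203, 2006.

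\bibitem{Fi} S.~Fiorini. Determining the automorphism group of the linear
ordering polytope. {\em Discrete Appl. Math.}, 112:121--128, 2001.

\bibitem{GP} M.~Gr\"otschel and M.~W. Padberg. Polyhedral theory. In
{\em The Traveling Salesman Problem}, chapter~8. Wiley, 1985.

\bibitem{GY} G.~Gutin and A.~Yeo. Polynomial approximation algorithms for
the TSP and the QAP with a factorial domination number.
{\em Discrete Appl. Math.}, 119:107--116, 2002.

\bibitem{GYZ} G.~Gutin, A.~Yeo, and A.~Zverovitch. Exponential
neighborhoods and domination analysis for the TSP. In {\em The Traveling
Salesman Problem and Its Variations}, chapter~6. Kluwer, 2002.

\bibitem{KP} S.~N. Kabadi and A.~P. Punnen. On cost matrices with two and
three distinct values of Hamiltonian paths and cycles.
{\em SIAM J. Discrete Math.}, 20:977--998, 2006.

\bibitem{KKMM} Z.~Kir\'aly, N.~Kulkarni, I.~McMeeking, and J.~Mundinger.
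The Manickam--Mikl\'os--Singhi parameter of graphs and degree sequences.
Preprint, 2018.

\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular
expanders: applications. {\em J. Combin. Theory Ser. B}, 104:1--27, 2014.

\bibitem{Ore} O.~Ore. Hamilton connected graphs.
{\em J. Math. Pures Appl.}, 42:21--27, 1963.

\bibitem{Po} A.~Pokrovskiy. A linear bound on the
Manickam--Mikl\'os--Singhi conjecture. {\em J. Combin. Theory Ser. A},
133:280--306, 2015.

\bibitem{PMK} A.~P. Punnen, F.~Margot, and S.~N. Kabadi. TSP heuristics:
domination analysis and complexity. {\em Algorithmica}, 35:111--127, 2003.

\bibitem{Ru} V.~I. Rublineckii. Estimates of the accuracy of procedures in
the traveling salesman problem (in Russian). {\em Numerical Mathematics
and Computer Technology}, no.~4, 18--23, 1973.

\bibitem{Sa} V.~I. Sarvanov. On the minimization of a linear form on a set
of all $n$-element cycles (in Russian). {\em Vestsi Akad. Navuk BSSR Ser.
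Fiz.-Mat. Navuk}, no.~4, 17--21, 1976.

\bibitem{SS} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs.
{\em J. Combin. Theory Ser. B}, 25:295--302, 1978.
\end{thebibliography}
}
\end{document}
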